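# Singular loci and Frobenius splitting of Schubert varieties in varieties of unseparated flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group in characteristic $p>0$, and let $P$ be a possibly non-reduced parabolic subgroup scheme of standard type. Every parabolic subgroup scheme is of this type when $p\ge5$ or $G$ is simply laced. We determine the singular locus and the $F$-pure locus of every Schubert variety in $G/P$. Outside an explicit union of Schubert subvarieties, such a variety is locally isomorphic to the corresponding classical one. At every point of this union it fails to be $F$-pure. We then classify the Schubert varieties of $G/P$ that are Frobenius split.

## Introduction

This paper determines the singular locus of an arbitrary Schubert variety in a variety of unseparated flags, that is, in a projective homogeneous space with non-reduced stabilizer. It also decides which of these Schubert varieties are Frobenius split, locally or globally.

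Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal torus, split over $\mathbb F_p$. Write $F$ for the Frobenius endomorphism and $(W,S)$ for the Weyl group. For $I\subset S$, let $P_I\supset B$ be the associated reduced parabolic subgroup and $\pi_I:G/B\to G/P_I$ the projection. Put $P^s=P_{S\setminus\{s\}}$. For $w\in W$, put $X(w)=\overline{BwB/B}$ and $X_I(w)=\pi_I(X(w))$. Write $w=w^Iw_I$, with $w_I\in W_I$ and $w^I$ minimal in $wW_I$.

A *height function* is a map $h:S\to\mathbb N\cup\{\infty\}$. Setting $K=h^{-1}(\infty)$, it defines the subgroup scheme
$$P(h)=\bigcap_{s\notin K}(F^{h(s)})^{-1}(P^s).$$
These are the parabolic subgroup schemes of *standard type*. By Wenzel's theorem [We], there are no others containing $B$ if $p\ge5$ or if $G$ is simply laced. The variety $G/P(h)$ is the image of
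$$\Phi_h:G/B\to\prod_{s\notin K}G/P^s,\qquad gB\mapsto\big(F^{h(s)}(g)P^s\big)_s,$$
and its Schubert varieties are the reduced images $X(w,h)=\Phi_h(X(w))$.

The results are expressed through the sets $I_r=\{s\in S: h(s)>r\}$, for $r\ge0$. Given $I\subset S$, let $E_I(w)$ be the union of the cells $BxB/B$, with $x\le w$, for which there is $s\in I$ such that
$$sw_I>w_I\quad\text{and}\quad x^Is\le w^I .$$
We shall see that this is the closed set where the fibres of $X(w)\to X_I(w)$ have more than the generic dimension. Put $E(w,h)=\bigcup_{r\ge0}E_{I_r}(w)$.

**Main theorem.** *Let $w$ be maximal in $wW_K$, and let $\xi\in X(w)$.*

*(a) If $\xi\notin E(w,h)$, the pointed varieties $(X(w,h),\Phi_h(\xi))$ and $(X_K(w),\pi_K(\xi))$ have isomorphic open neighbourhoods.*

*(b) If $\xi\in E(w,h)$, the local ring of $X(w,h)$ at $\Phi_h(\xi)$ is not $F$-pure.*

*Consequently the non-$F$-pure locus of $X(w,h)$ is $\Phi_h(E(w,h))$, and*
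$$\operatorname{Sing}X(w,h)=\Phi_h\big(\operatorname{Sing}X(w)\cup E(w,h)\big).$$

For the global statement, write $w^K=v_0v_1\cdots v_m$, where $v_0\cdots v_r=w^{I_r}$ for every $r$. Let $S(v)$ denote the set of simple reflections occurring in a reduced word for $v$.

**Splitting theorem.** *Let $w$ be maximal in $wW_K$. Then $X(w,h)$ is Frobenius split if and only if $E(w,h)=\emptyset$ and the sets $S(v_0),\dots,S(v_m)$ are pairwise disjoint.*

*When $K=\emptyset$, this says that $w$ has a reduced word along which $h$ is weakly increasing.*

Neither answer involves the actual values of $h$, only their relative order.

The proofs are geometric. In Section 2 we study the projection $X(w)\to X_I(w)$ by means of a partial resolution of its base. This shows that the projection is locally trivial off $E_I(w)$, and that each larger fibre is covered by limits of general fibres. Section 3 deduces both theorems, by induction on the heights, from two propositions proved in Section 4. The first rests on the observation that a local splitting would be compatible with all of these infinitely many limits. The second shows that, when supports overlap, a global splitting would give a splitting of the fibre invariant under a root subgroup.

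For reduced parabolic subgroups, every Schubert variety is Frobenius split by the theorem of Mehta and Ramanathan [MR]. In type $A$, the components of its singular locus were found by Billey and Warrington [BW], Cortez [Co], Kassel, Lascoux and Reutenauer [KLR], and Manivel [Man]. The non-reduced case was taken up by Haboush and Lauritzen [HL]. Lauritzen showed that $G/P$ itself is in general not split [L1], and studied its Schubert cycles [L2]. Totaro used these spaces to obtain Fano varieties violating Kodaira vanishing [To]. The closest work is that of Zhang [Zh], who gave examples of non-normal Schubert varieties in every dimension at least two. To my knowledge, neither the singular locus nor the splitting of a general $X(w,h)$ had been determined.

Two questions are not settled here. The additional parabolic subgroup schemes that exist for $p=2,3$ in the non-simply-laced types [Mac] are not treated. Normality is a weaker condition than $F$-purity for these varieties, and it is decided only in the cases of Corollary 3.4.

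## 1. Notation and reminders

Points are closed points, and subvarieties carry their reduced structure. The roots of $B$ are positive. For $s\in S$, we write $\alpha_s$ for the simple root and $G_s$ for the group generated by the root subgroups $U_{\pm\alpha_s}$. The Levi subgroup of $P_I$ containing $T$ is $L_I$, and $W^I$ is the set of minimal representatives of $W/W_I$.

### 1.1. The Bruhat order

We write $*$ for the Demazure product on $W$. It is associative and increasing in each variable. One has $ab\le a*b$, with equality when the lengths add, and $BaB\cdot X(b)\subset X(a*b)$. If $\ell(ab)=\ell(a)+\ell(b)$, every $x\le ab$ is a product $a'b'$ with $a'\le a$ and $b'\le b$.

### 1.2. Frobenius splitting

A variety $X$ is *split* if the inclusion $\mathcal O_X\subset\mathcal O_X^{1/p}$ has an $\mathcal O_X$-linear retraction. The same then holds for $\mathcal O_X\subset\mathcal O_X^{1/q}$, for every power $q$ of $p$. A local ring of $X$ is *$F$-pure* exactly when the point has a split neighbourhood.

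Regular local rings are $F$-pure, and $F$-purity descends along flat local homomorphisms. A product of split varieties is split. If $f:X'\to X$ is a morphism with $X'$ split and $\mathcal O_X$ a direct summand of $f_*\mathcal O_{X'}$, then $X$ is split.

We use the following classical facts [BK, Chapters 1–3]. The varieties $X_I(w)$ are split, normal and Cohen–Macaulay, and the scheme-theoretic intersection of two Schubert varieties in $G/B$ is reduced.

### 1.3. Lowering the heights

The map $\Phi_h$ induces a finite bijective morphism $X_K(w)\to X(w,h)$. If $e$ bounds the finite values of $h$, the endomorphism $F^e$ of $X_K(w)$ factors through it.

Put $I=I_0$ and $h'=\max(h-1,0)$. Then $P(h')\subset P(h)\subset P_I$, and the set $I_r$ for $h'$ is the set $I_{r+1}$ for $h$.

Let $u\in W_I$. On $X(u)$ the components of $\Phi_h$ indexed by $s\notin I$ are constant, so $\Phi_h=\Phi_{h'}\circ F$ there. Since $F$ maps each Schubert cell onto itself,
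$$X(u,h)=X(u,h')\quad\text{as subvarieties of }\prod_{s\notin K}G/P^s.\tag{1}$$
Under this equality, the natural map $X(u,h')\to X(u,h)$ is $F$.

## 2. The jump locus of a projection

In this section $w\in W$ and $I\subset S$ are arbitrary. Put
$$v=w^I,\qquad u=w_I,\qquad D=\{s\in I: su<u\},\qquad Y=X_I(w),$$
and let $f:X(w)\to Y$ be the projection. The group $P_D$ stabilizes $X(u)$.

### 2.1. The fibres

**Lemma 2.1.** *Let $y\in W^I$ with $y\le v$. The scheme-theoretic fibre of $f$ over $yP_I$ is reduced, and it is the translate by $y$ of*
$$\bigcup_{z\in W_I,\ yz\le v}X(z*u).$$
*If $ys\le v$ for some $s\in I\setminus D$, all its components have dimension greater than $\ell(u)$. Otherwise it equals $yX(u)$.*

*Proof.* The intersection $X(w)\cap\pi_I^{-1}(X_I(y))$ is reduced. Its part over the cell $ByP_I/P_I$ is the product of that cell and the fibre, because a subgroup of $B$ acts simply transitively on the cell. So the fibre is reduced.

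The fibre is the union of the $yX(x)$ with $x\in W_I$ and $yx\le w$. For such an $x$, write $yx=v'u'$ with $v'\le v$ and $u'\le u$. Then $v'=yz$ with $z\in W_I$, and $x=zu'\le z*u$. Conversely, if $yz\le v$, then $y(z*u)=(yz)*u\le v*u=w$. This proves the formula.

If $z\in W_D$, then $z*u=u$. If $z\in W_I\setminus W_D$, there is $s\in I\setminus D$ with $s\le z$, so that $z*u\ge su>u$ and $ys\le yz$. The last two assertions follow. ∎

Thus $E_I(w)$ is the union of the fibres of dimension greater than $\ell(u)$. If $y'\le y$ in $W^I$ and $s\in I$, then $y's\le ys$. Hence $f(E_I(w))$ is closed, and we write $Y^\circ$ for its complement, a dense open subset of $Y$. Taking $y=1$ gives
$$E_I(w)=\emptyset\iff S(v)\cap I\subset D.\tag{2}$$
This is the condition for $w=vu$ to be a Billey–Postnikov decomposition.

**Lemma 2.2.** *$E_I(w)$ is the union of the $X(\theta*u)$, where $s$ runs through $I\setminus D$ and $\theta$ through the maximal elements of $\{\theta\le v:\theta s<\theta\}$.*

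*Proof.* For such a $\theta$ we have $\theta*u\le w$, $(\theta*u)^I=\theta^I$ and $\theta^Is\le\theta\le v$. So $X(\theta*u)\subset E_I(w)$.

Conversely, by Lemma 2.1 every cell of $E_I(w)$ lies in some $X((yz)*u)$ with $y\in W^I$, $z\in W_I\setminus W_D$ and $yz\le v$. Replacing $z$ by $z^D\ne1$ does not change $z*u$. The element $yz^D$ has a right descent in $I\setminus D$, so it lies below one of the $\theta$. ∎

### 2.2. A partial resolution

Let $\widehat X\subset G$ be the closure of $BvP_D$. The image of the projective variety $\widehat X\times^{P_D}X(u)$ in $G/B$ lies in $X(w)$ and contains its open cell. Therefore
$$X(w)=\widehat X\cdot X(u).\tag{3}$$
If $g\in\widehat X$ and $gP_I\in Y^\circ$, Lemma 2.1 shows that the fibre of $f$ over $gP_I$ is exactly $gX(u)$.

**Proposition 2.3.** *Every point of $Y^\circ$ has an open neighbourhood $U$ with a morphism $g:U\to\widehat X$ such that $g(y)P_I=y$. For every height function $h$ vanishing outside $I$, the map $(y,z)\mapsto g(y)z$ is an isomorphism from $U\times X(u,h)$ onto the part of $X(w,h)$ over $U$.*

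*For $h=0$ and $I'\subset I$, this isomorphism carries $U\times E_{I'}(u)$ onto $E_{I'}(w)\cap f^{-1}(U)$.*

*Proof.* The projection $\rho:X_D(v)=\widehat X/P_D\to Y$ is proper and birational. Its fibre over $yP_I$ has one cell for each $z\in W_I\cap W^D$ with $yz\le v$. Over $Y^\circ$ only $z=1$ occurs. As $Y$ is normal, $\rho$ is an isomorphism over $Y^\circ$. The bundle $G\to G/P_D$ is Zariski locally trivial, which gives $g$.

The map $(y,z)\mapsto g(y)z$ trivializes $G/P(h)\to G/P_I$ over $U$. For $h=0$ it carries $U\times X(u)$ onto $f^{-1}(U)$, by the description of the fibres. Taking images under $\Phi_h$ gives the assertion for every $h$.

Finally, in these trivializations $\pi_{I'}$ becomes $\mathrm{id}\times\pi_{I'}$, and $w_{I'}=u_{I'}$. So the loci where its fibre dimension exceeds $\ell(w_{I'})$ correspond. ∎

**Remark 2.4.** For $h=0$ and $Y^\circ=Y$, this is the fibre bundle criterion of Richmond and Slofstra [RS]. Up to exchanging left and right, $\rho$ is a quasi-resolution in the sense of Cortez. The description of its exceptional locus by elements with a prescribed descent, as in Lemma 2.2, appears in type $A$ in [Co, §5].

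## 3. The singular locus and the split Schubert varieties

From now on $w$ is maximal in $wW_K$. We take $I=I_0$ and keep the notation $v,u,D,Y,h'$. Then $u$ is maximal in $uW_K$. The inductive steps are the following two propositions.

**Proposition 3.1.** *The variety $X(w,h)$ is not $F$-pure at any point of $\Phi_h(E_I(w))$.*

**Proposition 3.2.** *Suppose $E_I(w)=\emptyset$. Then $X(w,h)$ is split if and only if $X(u,h')$ is split and $S(v)\cap S(u^K)=\emptyset$.*

Their proofs occupy Section 4. We first deduce the theorems.

*Proof of the main theorem.* We argue by induction on the largest finite value of $h$. If $h$ takes only the values $0$ and $\infty$, then $X(w,h)=X_K(w)$ and every $I_r$ equals $K$. Moreover $E_K(w)=\emptyset$, so there is nothing to prove.

In general, if $\xi\in E_I(w)$, apply Proposition 3.1. Otherwise write $\xi=g(y)\zeta$ as in Proposition 2.3, with $\zeta\in X(u)$. Then $\xi\in E(w,h)$ if and only if $\zeta\in E(u,h')$.

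By Proposition 2.3 and (1), a neighbourhood of $\Phi_h(\xi)$ is isomorphic to $U\times X(u,h')$, with marked point $(y,\Phi_{h'}(F\zeta))$. Since $F\zeta$ and $\zeta$ lie in the same $B$-orbit, we may take the marked point to be $(y,\Phi_{h'}(\zeta))$. Likewise a neighbourhood of $\pi_K(\xi)$ is isomorphic to $U\times X_K(u)$, with marked point $(y,\pi_K(\zeta))$.

Assertions (a) and (b) now follow from the induction hypothesis for $(u,h')$, using descent of $F$-purity for (b). The last assertions follow because $X_K(w)$ is split, $X(w)\to X_K(w)$ is smooth, and regular rings are $F$-pure. ∎

*Proof of the splitting theorem.* By the main theorem, a split $X(w,h)$ has $E(w,h)=\emptyset$, so we may assume this. Then $E(u,h')=\emptyset$ by Proposition 2.3. The factorization attached to $(u,h')$ is $u^K=v_1\cdots v_m$, and the lengths add. The criterion follows from Proposition 3.2 by the same induction.

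Suppose $K=\emptyset$ and the criterion holds. By (2), $S(v_r)\cap I_r$ lies in $S(w_{I_r})=S(v_{r+1})\cup\dots\cup S(v_m)$, so it is empty. Also $v_r\in W_{I_{r-1}}$, where $I_{-1}=S$. Hence all letters of $v_r$ have height $r$. Conversely, if $h$ increases weakly along a reduced word of $w$, the $v_r$ are the products of its letters of each height. Their supports are disjoint, and (2) holds for every $I_r$. ∎

**Corollary 3.3.** *The components of $\operatorname{Sing}X(w,h)$ are the $X(x,h)$, where $x$ is maximal among:*

- *the elements indexing the components of $\operatorname{Sing}X(w)$;*
- *the elements $\theta*w_{I_r}$ given by Lemma 2.2, for $r\ge0$.*

*In particular, $X(w,h)$ is smooth if and only if $X(w)$ is smooth and each $w=w^{I_r}w_{I_r}$ is a Billey–Postnikov decomposition.*

*Proof.* Combine the main theorem with Lemma 2.2 and (2). The closed set $\operatorname{Sing}X(w)\cup E(w,h)$ is a union of fibres of $\pi_K$, so its components correspond to those of its image. ∎

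For $GL_n$ both lists can be read from graphs of permutations. The first is given in [BW, Co, KLR, Man]. The elements $\theta$ are obtained, after taking inverses, from a lemma of Polo [Co, Lemme 5.1].

**Corollary 3.4.** *(a) If $E(w,h)$ contains a divisor of $X(w)$, then $X(w,h)$ is not normal.*

*(b) If $u\in W_K$, the non-normal locus of $X(w,h)$ is exactly $\Phi_h(E(w,h))$.*

*(c) If $h$ takes its values in $\{0,e,\infty\}$ and $Y$ is smooth, then $X(w,h)$ is Cohen–Macaulay. It is normal if and only if $E(w,h)$ contains no divisor.*

*Proof.* Assertion (a) follows from the description of the singular locus.

In (b), the map $X_K(w)\to Y$ is birational, so $X_K(w)$ is the normalization of $X(w,h)$. Every normal point of $X(w,h)$ is therefore $F$-pure, and the main theorem applies.

In (c), $X(w,h)$ is the reduced scheme of the base change of $X_K(w)\to Y$ by $F^e:Y\to Y$. This base change is finite and flat over $X_K(w)$, hence Cohen–Macaulay. It is generically reduced by Proposition 2.3, hence reduced. Serre's criterion and the main theorem conclude. ∎

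**Example 3.5.** Let $G=GL_n$, with $h(s_1)=0$, $h(s_{n-1})=e>0$ and $h=\infty$ elsewhere. Put $q=p^e$. For $1<a<b\le n$ there is a Schubert variety
$$\sum_{i=a}^b x_i^qy_i=0$$
in the product of the projective spaces with coordinates $x_1,\dots,x_b$ and $y_a,\dots,y_n$. Its non-$F$-pure locus is $x_a=\dots=x_b=0$, of codimension $b-a$. The variety is non-normal if $b=a+1$. It is normal but not $F$-pure if $b>a+1$.

**Example 3.6.** Let $G=GL_4$, $h=(e,0,\infty)$ with $e>0$, and $w=s_1s_3s_2s_3$. Then $X(w)$ is smooth, $v=s_1s_3s_2$ and $u=s_3$. Lemma 2.2 gives $E(w,h)=X(s_1s_3)$. So the threefold $X(w,h)$ is singular exactly along a curve. By Corollary 3.4(b), it is not normal there.

## 4. Proof of Propositions 3.1 and 3.2

### 4.1. Two lemmas

The first lemma is a variant of the finiteness theorem for compatibly split subvarieties of Kumar–Mehta [KM] and Schwede [Sc]. The operator here is not $p^{-1}$-linear, so we give a direct proof, using the contraction of degrees as in Anderson [An].

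**Lemma 4.1.** *Let $A$ be a finitely generated $k$-algebra which is a domain, and let $q\ge p$ be a power of $p$. Let $\Theta:A\to A$ be additive, with*
$$\Theta(1)=1,\qquad \Theta(a^qb)=a^{q/p}\,\Theta(b)\quad(a,b\in A).$$
*Then the intersection of all nonzero ideals $J$ with $\Theta(J)\subset J$ is nonzero.*

*Proof.* Fix generators of $A$, and let $A_m$ be the span of the monomials of degree at most $m$. Let $c$ run through the finitely many monomials with all exponents less than $q$. Choose $N$ such that every $c$ and every $\Theta(c)$ lies in $A_N$. Each monomial has the form $a^qc$ with $a$ a monomial, and $k$ is perfect. Hence
$$\Theta(A_m)\subset A_{m/p+N}.$$

Let $J$ be a nonzero stable ideal. Take $0\ne b\in J\cap A_m$ with $m$ minimal, and write $b^{q-1}=\sum_c a_c^q\,c$. Then
$$0\neq b^{q/p}=\Theta(b^q)=\sum_c a_c^{q/p}\,\Theta(cb).$$
So some $\Theta(cb)$ is a nonzero element of $J$. Minimality gives $m\le(m+N)/p+N$, and thus $m\le3N$.

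Nonzero stable ideals are closed under finite intersection, and each meets the finite-dimensional space $A_{3N}$ nontrivially. A subspace $J\cap A_{3N}$ of least dimension therefore lies in all of them. ∎

**Lemma 4.2.** *Let the additive group act linearly on a projective space, and nontrivially on a stable irreducible closed subvariety $Z$. Then no Frobenius splitting of $Z$ commutes with this action.*

*Proof.* A splitting gives an additive map $\varphi:k(Z)\to k(Z)$ with $\varphi(1)=1$ and $\varphi(a^pb)=a\varphi(b)$. Suppose it commutes with every $c\in k$.

Take a non-invariant section $f_0$ of $\mathcal O_Z(1)$, and write $c\cdot f_0=\sum_{i=0}^nc^if_i$ with $n\ge1$ and $f_n\ne0$. Comparing the coefficients of $c^n$ in $c'\cdot(c\cdot f_0)=(c+c')\cdot f_0$ shows that $f_n$ is invariant. Put $z_i=f_i/f_n$. Then $c\cdot z_0=\sum_ic^iz_i$ and $z_n=1$.

Choose $e$ with $p^e>n$. Applying $\varphi^e$ with $c=d^{p^e}$ gives
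$$d^{p^e}\cdot\varphi^e(z_0)=\sum_{i=0}^n d^i\,\varphi^e(z_i)\qquad(d\in k),$$
where the dot on the left is the action. Evaluate at a point where all the $\varphi^e(z_i)$ are regular. The left side becomes a rational function of $d^{p^e}$, and the right side a monic polynomial in $d$ of degree $n$. This is impossible. ∎

### 4.2. Failure of $F$-purity

We prove Proposition 3.1. The argument passes from a splitting to a retraction that is linear over the base, as in Hashimoto's theory of $F$-pure homomorphisms [Ha].

Let $y\in Y\setminus Y^\circ$, and suppose that $X(w,h)$ is $F$-pure at some point over $y$. Let $\operatorname{Spec}R\subset Y$ be an affine neighbourhood of $y$, and let $\mathfrak m\subset R$ be the ideal of $y$.

**1. The rings.** The variety $X(w,h)$ is closed in $Y\times\prod_{s\in I\setminus K}G/P^s$. Intersect it with $\operatorname{Spec}R\times V$, where $V$ is an affine open subset of the product chosen to contain the given point. This gives an affine open set $\operatorname{Spec}C$. Let $\operatorname{Spec}A$ be its preimage in $X_K(w)$. Since $h>0$ on $I$, §1.3 gives, for a suitable power $q\ge p$ of $p$,
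$$R\subset C\subset A,\qquad A^q\subset C\subset R[A^p].\tag{4}$$
These inclusions survive inverting an element $b\in C$, because $b^{-1}=b^{p-1}(b^{-1})^p$.

The $F$-pure locus is open, so it contains a point lying on only one component of the fibre over $y$. By Lemma 2.1 and the smoothness of $X(w)\to X_K(w)$, the fibre of $X_K(w)\to Y$ over $y$ is reduced, and all its components have dimension greater than $\dim X_K(u)$. After localizing, we may therefore assume that $C$ is split and that $\bar A=A/\mathfrak mA$ is a domain with
$$\dim\bar A>\dim X_K(u).\tag{5}$$

**2. An operator on the fibre.** Restricting a retraction $C^{1/q}\to C$ to $A$ gives a $C$-linear map $\sigma:A\to C\subset A$ with $\sigma(1)=1$. It is $R$-linear, so it induces an endomorphism $\bar\sigma$ of $\bar A$. By (4), $\bar\sigma$ is $\bar A^q$-linear and has values in $\bar A^p$. Hence
$$\Theta(b)=\bar\sigma(b)^{1/p}$$
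satisfies the hypotheses of Lemma 4.1.

**3. Stable ideals.** Let $g\in\widehat X$ with $gP_I=y$. Let $J_g\subset\bar A$ be the radical ideal of $gX_K(u)\cap\operatorname{Spec}\bar A$. We show that $\Theta(J_g)\subset J_g$.

Choose a smooth irreducible affine curve $\Gamma=\operatorname{Spec}R'$, a point $0\in\Gamma$, and a morphism $\gamma:\Gamma\to\widehat X$ with $\gamma(0)=g$, such that the image of $\Gamma$ in $Y$ lies in $\operatorname{Spec}R$ and meets $Y^\circ$. Translation by $\gamma^{-1}$ identifies $\Gamma\times_YX_K(w)$ with a closed subscheme of $\Gamma\times P_I/P_K$. By §2.2, this subscheme is reduced over the preimage of $Y^\circ$, and it agrees there with $\Gamma\times X_K(u)$. So the scheme-theoretic closure of its generic fibre is $\Gamma\times X_K(u)$.

In $A\otimes_RR'$, the ideal of this closure is the $R'$-torsion submodule $\mathfrak t$. The fibre of the closure over $0$ is reduced, so the image of $\mathfrak t$ in $(A\otimes_RR')\otimes_{R'}k(0)=\bar A$ is $J_g$. The $R'$-linear map $\sigma\otimes1$ preserves $\mathfrak t$ and induces $\bar\sigma$ over $0$. Thus $\bar\sigma(J_g)\subset J_g$. As $J_g$ is radical, it is stable under $\Theta$.

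**4. Conclusion.** By (5), each $J_g$ is nonzero. By (3), the translates $gX_K(u)$ cover the fibre over $y$, so $\bigcap_gJ_g=0$. This contradicts Lemma 4.1. ∎

### 4.3. Splitting of the bundle

We prove Proposition 3.2. Put $X=X(w,h)$ and $Z=X(u,h)$, which equals $X(u,h')$ by (1). By Proposition 2.3, $X\to Y$ is locally trivial with fibre $Z$. Put $J=S(v)$. By (2), we have $J\cap I\subset D$.

**Lemma 4.3.** *Let $s\in J\cap I$, so that $G_s$ stabilizes $Z$. If $s\in S(u^K)$, then $U_{\alpha_s}$ acts nontrivially on $Z$. Otherwise $s$ commutes with every element of $S(u^K)$, and $G_s$ acts trivially on $Z$.*

*Proof.* Write $z=u^K$. If $s\in S(z)$, a reduced word of $z$ has a suffix $sx$. The elements $x$ and $sx$ lie in $W^K$, so they give two distinct $T$-fixed points of $Z$ exchanged by $s$. Thus $G_s$ acts nontrivially. So does $U_{\alpha_s}$, whose conjugates generate $G_s$.

Suppose $s\notin S(z)$, so that $sz>z$. We cannot have $sz\in W^K$, since that would give $su>u$. By Deodhar's lemma, $sz=zt$ with $t\in K$. Comparing supports gives $t=s$. Hence $s\in K$ and $z(\alpha_s)=\alpha_s$.

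The weight $-\alpha_s$ is dominant for the roots of $S(z)$, so its stabilizer in $W_{S(z)}$ is generated by simple reflections. This stabilizer contains $z$, so every element of $S(z)$ fixes $\alpha_s$. Therefore $G_s$ commutes with the group generated by the $G_{s'}$, for $s'\in S(z)$. The orbit of the base point under that group contains $Z$, and $G_s$ fixes the base point because $s\in K$. ∎

**1. The conditions are sufficient.** Suppose $Z$ is split and $J\cap S(u^K)=\emptyset$. Let $H=L_J\cap P_I$, and let $\widehat Y\subset L_J$ be the preimage of $Y\subset L_J/H$. The group $H$ lies in $P_D$, and $X=\widehat Y\times^HZ$.

Let $H'$ be the normal subgroup of $H$ generated by its root subgroups. The unipotent radical of $P_I$ acts trivially on $Z$. So do the $G_s$ with $s\in J\cap I$, by Lemma 4.3. Hence $H$ acts on $Z$ through the torus $T'=H/H'$, and
$$X=(\mathcal T\times Z)/T',$$
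where $\mathcal T=\widehat Y/H'$ is a $T'$-torsor over $Y$.

Write $\mathcal T=\operatorname{Spec}_Y\bigoplus_\chi\mathcal L_\chi$. A splitting of $Y$ gives $p^{-1}$-linear maps $\mathcal L_{p\chi}\to\mathcal L_\chi$. Extended by zero in the other degrees, they split $\mathcal T$. So $\mathcal T\times Z$ is split. The sheaf $\mathcal O_X$ is the weight zero summand of the direct image of $\mathcal O_{\mathcal T\times Z}$, and therefore $X$ is split.

**2. The conditions are necessary.** Suppose $X$ is split. Then an open subset $U\times Z$ is split. The projection $U\times Z\to Z$ has a section, so $Z$ is split. Suppose, for a contradiction, that $J\cap S(u^K)\ne\emptyset$.

**2.1. A surface in $Y$.** In a reduced word for $v$, let $s$ be the rightmost letter belonging to $S(u^K)$. Since $s\in I$ and $v\in W^I$, some letter $t$ to its right does not commute with $s$. We have $t\notin S(u^K)$, so Lemma 4.3 forces $t\notin I$.

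The surface $Y'=X_I(st)\subset Y$ contains the curve $\Lambda=X_I(t)$. The group $L_s$ stabilizes $Y'$ and fixes the base point $o$. The part of $X(w)$ over $Y'$ is $P_sP_tX(u)$, so it is also $L_s$-stable. Here $P_s$, $P_t$ and $L_s$ stand for $P_{\{s\}}$, $P_{\{t\}}$ and $L_{\{s\}}$.

**2.2. A bundle of splittings.** Let $X'=X(w,h')$, and let $\psi:X'\to X$ be the natural map over $Y$. In the trivializations of Proposition 2.3, $\psi$ is $\mathrm{id}\times F:U\times Z\to U\times Z$. Hence the direct image on $Y$ of $\mathcal Hom(\psi_*\mathcal O_{X'},\mathcal O_X)$ is a vector bundle $\mathcal M$, whose formation commutes with base change. Its fibre at $o$ is
$$M=\operatorname{Hom}(F_*\mathcal O_Z,\mathcal O_Z).$$
The bundle $\mathcal M$ is $T$-linearized, and its restriction to $Y'$ is $L_s$-linearized.

Since $\mathcal O_X\subset\psi_*\mathcal O_{X'}\subset\mathcal O_X^{1/p}$, a splitting of $X$ gives $\sigma\in H^0(Y,\mathcal M)$ with $\sigma(1)=1$. The linear form $\sigma\mapsto\sigma(1)\in H^0(X,\mathcal O_X)=k$ is $T$-invariant. We may therefore replace $\sigma$ by its component of weight zero. Its value $\sigma_o\in M$ is then a $T$-invariant Frobenius splitting of the fibre of $X'$ over $o$.

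**2.3. The weights.** Let $N$ be the image of the evaluation map $H^0(Y',\mathcal M)\to M$. It is an $L_s$-submodule containing $\sigma_o$.

Since $t\notin I$, the group $U_{\alpha_t}$ acts trivially on the fibres of $X$ and $X'$ over $o$. So $\mathcal M|_\Lambda$ is the direct sum of the homogeneous bundles on $\Lambda\simeq\mathbb P^1$ attached to the weight spaces $M_\chi$. The bundle attached to $M_\chi$ is a sum of line bundles of degree $-\langle\chi,\alpha_t^\vee\rangle$. It follows that
$$\langle\chi,\alpha_t^\vee\rangle\le0\quad\text{for every weight }\chi\text{ of }N.$$

The weights of the $L_s$-module generated by $\sigma_o$ are multiples of $\alpha_s$, and their set is stable under $\chi\mapsto-\chi$. As $\langle\alpha_s,\alpha_t^\vee\rangle\ne0$, they are all zero. Thus $U_{\alpha_s}$ fixes $\sigma_o$.

By Lemma 4.3 and the bijectivity of $\psi$, this group acts nontrivially on the fibre of $X'$ over $o$. This contradicts Lemma 4.2, and completes the proof of Proposition 3.2. ∎

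## References

[An] G. W. Anderson, *An elementary approach to $L$-functions mod $p$*, J. Number Theory **80** (2000), 291–303.

[BW] S. Billey, G. Warrington, *Maximal singular loci of Schubert varieties in $SL(n)/B$*, Trans. Amer. Math. Soc. **355** (2003), 3915–3945.

[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Progr. Math. **231**, Birkhäuser, 2005.

[Co] A. Cortez, *Singularités génériques et quasi-résolutions des variétés de Schubert pour le groupe linéaire*, Adv. Math. **178** (2003), 396–445.

[HL] W. Haboush, N. Lauritzen, *Varieties of unseparated flags*, Contemp. Math. **153** (1993), 35–57.

[Ha] M. Hashimoto, *$F$-pure homomorphisms, strong $F$-regularity, and $F$-injectivity*, Comm. Algebra **38** (2010), 4569–4596.

[KLR] C. Kassel, A. Lascoux, C. Reutenauer, *The singular locus of a Schubert variety*, J. Algebra **269** (2003), 74–108.

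[KM] S. Kumar, V. B. Mehta, *Finiteness of the number of compatibly split subvarieties*, Int. Math. Res. Not. (2009), 3595–3597.

[L1] N. Lauritzen, *Splitting properties of complete homogeneous spaces*, J. Algebra **162** (1993), 178–193.

[L2] N. Lauritzen, *Schubert cycles, differential forms and $\mathcal D$-modules on varieties of unseparated flags*, Compositio Math. **109** (1997), 1–12.

[Mac] M. Maccan, *Parabolic subgroups in characteristics two and three*, arXiv:2312.00415.

[Man] L. Manivel, *Le lieu singulier des variétés de Schubert*, Int. Math. Res. Not. (2001), 849–871.

[MR] V. B. Mehta, A. Ramanathan, *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math. **122** (1985), 27–40.

[RS] E. Richmond, W. Slofstra, *Billey–Postnikov decompositions and the fibre bundle structure of Schubert varieties*, Math. Ann. **366** (2016), 31–55.

[Sc] K. Schwede, *$F$-adjunction*, Algebra Number Theory **3** (2009), 907–950.

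[To] B. Totaro, *The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen–Macaulay*, J. Algebraic Geom. **28** (2019), 751–771.

[We] C. Wenzel, *Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field*, Trans. Amer. Math. Soc. **337** (1993), 211–218.

[Zh] S. Zhang, *Bott–Samelson–Demazure–Hansen varieties for projective homogeneous varieties with nonreduced stabilizers*, arXiv:2010.07507.
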